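\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,paralist}
\usepackage[text={16.5cm,24cm},centering]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\id}{\mathrm{id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\begin{document}

\begin{center}
{\LARGE Anomalies of finite symmetries and manifold bundles over surfaces}\\[2ex]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We disprove a conjecture of Ando and Thorngren, which states that every non-trivial internal anomaly of a finite symmetry in spacetime dimension $d>2$ is detected by a bundle of $(d-1)$-manifolds over a surface. For each prime $p\geq 7$ we give an explicit group of order $p^{35}$ and a cohomology class of degree five that is non-zero on some closed 5-manifold, but vanishes on every bundle of 3-manifolds over a surface. The proof combines the geometrisation of 3-manifolds with a filtration of the classifying space of an elementary abelian group. We also prove the conjecture for all odd $d\geq 3$, by showing that every closed connected oriented manifold of even dimension at least four receives a degree one map from a bundle over a surface, with control of the bordism class.
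\end{abstract}

\section{Introduction}

\textbf{Context}\\
An anomaly of a finite symmetry group $G$ in spacetime dimension $d$ is a bordism invariant of closed oriented $(d+1)$-manifolds $W$ with a map $g:W\to BG$. The basic examples are the Dijkgraaf-Witten actions \cite{DW}
$$
\int_W g^*\omega\in \R/\Z,\qquad \omega\in H^{d+1}(BG;\R/\Z).
$$
They involve no characteristic classes of $W$ and are called \emph{internal}. For a finite higher group one replaces $BG$ by a connected space with finitely many non-trivial homotopy groups, all of them finite.

Anomalies constrain the ground states of topological field theories. Kong and Wen \cite{KW} obtained such a constraint for the framing anomaly in dimension three, and Ando and Thorngren \cite{AT} generalised it to torsion anomalies in all dimensions. If $W$ is a fibre bundle over a closed surface and $N$ is the ground state degeneracy on its fibre, their constraint reads
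\begin{equation}\label{eq:constraint}
N\cdot\int_W g^*\omega=0\quad\text{in }\R/\Z.
\end{equation}

\textbf{Motivation}\\
Equation \eqref{eq:constraint} carries information only if the anomaly is non-zero on some bundle over a surface. In this case we call the anomaly \emph{detectable}. Ando and Thorngren conjecture that every non-trivial internal torsion anomaly of a finite group or higher group is detectable if $d>2$ \cite[Conjecture 3.5]{AT}.

This is a version with background fields of the problem of fibring a manifold within its bordism class, which goes back to Conner and Floyd \cite{CF} and Neumann \cite{N}. For bundles over surfaces with highly connected fibres of even dimension it was studied by Krannich and Reinhold \cite{KR}. The conjecture involves arbitrary finite fundamental groups, and its two cases of most physical interest, $d=3$ and $d=4$, involve low-dimensional fibres.

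\textbf{Main results}\\
We show that the conjecture is false for $d=4$ (Theorem \ref{th:counter}). For every prime $p\geq 7$ there is a group $G$ of order $p^{35}$ and a class $\omega\in H^5(BG;\R/\Z)$ that defines an anomaly of order $p$ and is not detectable. For this anomaly, the constraint \eqref{eq:constraint} is empty for every spatial 3-manifold and every background field.

We also show that the conjecture is true for every odd $d\geq 3$ (Theorem \ref{th:odd}). Here it holds for arbitrary connected target spaces and includes mixed gravitational anomalies. Our methods do not decide the even dimensions $d\geq 6$.

\textbf{Construction of the counterexample}\\
The group $G$ is a central extension of an $\F_p$-vector space $V$, in which commuting elements have linearly dependent images in $V$. The class $\omega$ is given by an alternating 5-form on $V$. Groups with few commuting pairs were used by Saltman \cite{S} and Bogomolov \cite{B} to construct unramified classes of degree two, and Peyre \cite{P} used alternating forms of higher degree for a similar purpose. That commuting subgroups can obstruct the representation of a homology class by manifolds of a given shape is the idea behind the work of Kotschick and L\"oh \cite{KL} on products.

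Two points require additional arguments in our setting. As the class is torsion, we cannot simplify the monodromy of a bundle by passing to an arbitrary finite cover. Moreover, the fibre has to be cut into geometric pieces, and a class that vanishes on all pieces need not vanish on their union. We address the first point by keeping track of the elements of order $p$ in certain orbifold groups. For the second, we use that an alternating 5-form vanishes \emph{as a cochain} on all subspaces of dimension at most four. This gives compatible trivialisations along the cuts.

\textbf{Construction of detecting bundles}\\
For $d=3$ we start from the achiral Lefschetz fibrations of Etnyre and Fuller \cite{EF} and trade their singular fibres for handles of the base, as in Endo, Korkmaz, Kotschick, Ozbagci and Stipsicz \cite{EKKOS}. We do this inside parts of the fibre on which the background field is trivial. For odd $d\geq 5$ we use the stable homology of moduli spaces of manifolds due to Galatius and Randal-Williams \cite{GRW}, following the strategy of \cite{KR}.

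\textbf{Structure of the article}\\
Section \ref{sec:alg} collects the facts on relative group homology and introduces the filtration. Section \ref{sec:group} constructs the group and shows that its anomaly is non-trivial. In Section \ref{sec:vanish} we prove that this anomaly vanishes on all bundles over surfaces. Section \ref{sec:even} treats odd $d$ and is independent of the preceding ones. Section \ref{sec:ex} contains examples.

\section{Relative group homology and alternating cocycles}\label{sec:alg}

We fix a prime $p\geq 7$. In this section and in Section \ref{sec:vanish}, homology and cohomology have coefficients in $\F_p$ unless indicated otherwise. For a group $H$ we denote by $BH$ the geometric realisation of its nerve. A \textbf{surface group} is the fundamental group of a closed orientable surface of genus $\geq 1$. Subgroups of finite index in surface groups are surface groups.

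\subsection{Relative homology of groups}

Let $S$ be a possibly empty $H$-set, and let $H_s$ run over the stabilisers of a set of orbit representatives. We write $H_n(H,S)$ for the homology of the mapping cylinder of $\coprod BH_s\to BH$ relative to $\coprod BH_s$, see Bieri and Eckmann \cite{BE}. Equivalently, this is the homology of $H$ with coefficients in the complex $\F_p[S]\to\F_p$, placed in degrees $1$ and $0$. In particular, $H_n(H,\emptyset)=H_n(H)$.

\begin{lemma}\label{lem:rel} Let $S$ and $S'$ be $H$-sets.
\begin{compactenum}
\item There is an exact sequence $\bigoplus_{s\in S'/H}H_n(H_s)\to H_n(H,S)\to H_n(H,S\amalg S')$.
\item Let $N\subset H$ be normal and $H/N$ a surface group. If $H_j(N,S)=0$ for $j>k$, then $H_n(H,S)=0$ for $n>k+2$.
\item Let $H$ act smoothly and properly on a contractible $k$-manifold $X$, possibly with boundary. Let $A\subset X$ be an invariant, locally finite, disjoint union of contractible submanifolds that are closed subsets of $X$. If the stabilisers of all points outside $A$ have order prime to $p$, then $H_n(H,\pi_0A)=0$ for $n>k$.
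\end{compactenum}
\end{lemma}

\begin{proof}
The first claim is the exact sequence of a triple. The second follows from the Hochschild-Serre spectral sequence $H_i(H/N;H_j(N,S))\Rightarrow H_{i+j}(H,S)$. For the third, the contractibility assumptions identify $H_n(H,\pi_0A)$ with the equivariant homology $H_n^H(X,A)$. Choose an equivariant triangulation of $(X,A)$. The stabilisers of the simplexes outside $A$ have no homology in positive degrees. Hence the spectral sequence of \cite[VII.7]{Br} computes $H_*^H(X,A)$ from a complex concentrated in degrees $\leq k$.
\end{proof}

\subsection{The rank filtration}

Let $V$ be a finite-dimensional $\F_p$-vector space. Then $BV$ is an abelian topological group.

\begin{definition}
The \textbf{rank filtration} of $BV$ is given by the subcomplexes $T_k(V)=\bigcup BU$, where $U$ runs over the subspaces of $V$ of dimension $\leq k$.
\end{definition}

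The subcomplex $T_k(V)$ contains the $k$-skeleton of $BV$, so the pair $(BV,T_k(V))$ is $k$-connected. Linear maps preserve the filtration. For a subspace $U\subset V$, the choice of a complement gives
\begin{equation}\label{eq:split}
BV\cong BU\times B(V/U),\qquad BU\times T_k(V/U)\subset T_{k+\dim U}(V).
\end{equation}
Let $\alpha:V^5\to\F_p$ be an alternating multilinear form. By multilinearity, the cochain $[v_1|\dots|v_5]\mapsto\alpha(v_1,\dots,v_5)$ is a normalised cocycle. As $\alpha$ is alternating, it vanishes on all simplexes of $T_4(V)$. It therefore defines classes
$$
\hat c\in H^5(BV,T_4(V))\qquad\text{and}\qquad c\in H^5(BV),
$$
where $c$ is the image of $\hat c$.

Given a homomorphism $\psi:H\to V$ and a subgroup $K\subset H$, we write $\rk K=\dim\psi(K)$. Passing to a subgroup of finite index prime to $p$ does not change the rank. In particular, plane crystallographic groups have rank $\leq 2$, because they contain $\Z^2$ with an index that divides $24$.

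\begin{lemma}\label{lem:small}
Let $\psi:H\to V$ be a homomorphism. Then $\psi^*c=0$ if $\rk H\leq 4$, or if $H$ has a normal subgroup $N$ with $\rk N\leq 2$ such that $H/N$ is a surface group.
\end{lemma}

\begin{proof}
In the first case $B\psi$ takes values in $T_4(V)$. In the second, apply \eqref{eq:split} with $U=\psi(N)$. The component of $B\psi$ in $B(V/U)$ factors through $B(H/N)$ and is therefore homotopic to a map into the 2-skeleton. Hence $B\psi$ is homotopic to a map into $T_4(V)$.
\end{proof}

\begin{definition}
A homomorphism $\psi:H\to V$ is called \textbf{collinear}, if $\psi(x)$ and $\psi(y)$ are linearly dependent whenever $x,y\in H$ commute.
\end{definition}

Collinearity is preserved under precomposition with arbitrary homomorphisms. It implies that abelian subgroups have rank $\leq 1$, and that the centraliser of a subgroup of rank $\geq 2$ lies in $\ker\psi$.

\section{A finite group with a non-trivial anomaly}\label{sec:group}

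In this section we construct a collinear homomorphism from a finite group, under which a class $c$ as above has a non-zero pullback that is seen by a closed manifold.

Let $a\mapsto\bar a$ be the non-trivial automorphism of $\F_{p^2}$. We consider $V=(\F_{p^2})^5$ as an $\F_p$-vector space of dimension $10$. Let $Z$ be the space of $5\times 5$-matrices $z$ over $\F_{p^2}$ with $\bar z^{T}=-z$, which has dimension $25$ over $\F_p$. We define alternating $\F_p$-multilinear maps $\beta:V^2\to Z$ and $\alpha:V^5\to \F_p$ by
\begin{equation}\label{eq:forms}
\beta(x,y)=x\bar y^{T}-y\bar x^{T},\qquad \alpha(x_1,\dots,x_5)=\det(x_1,\dots,x_5)+\det(\bar x_1,\dots,\bar x_5).
\end{equation}

\begin{definition}\label{def:G}
The group $G$ is the set $V\times Z$ with the multiplication
$$(x,z)\cdot(y,w)=(x+y,\;z+w+\beta(x,y)).$$
We denote by $\nu:G\to V$ the projection, by $c\in H^5(BV;\F_p)$ the class of the form $\alpha$ in \eqref{eq:forms} and by $\omega\in H^5(BG;\R/\Z)$ the image of $\nu^*c$ under the inclusion $\F_p\to\R/\Z$, $1\mapsto 1/p$.
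\end{definition}

The group $G$ has order $p^{35}$, exponent $p$ and nilpotency class two.

\begin{lemma}\label{lem:collinear}
The homomorphism $\nu$ is collinear.
\end{lemma}

\begin{proof}
If $(x,z)$ and $(y,w)$ commute, then $2\beta(x,y)=0$ and hence $x\bar y^T=y\bar x^T$. For $x\neq 0$ this implies $y=\lambda x$ with $\lambda\in\F_{p^2}$. Substituting back gives $\bar\lambda=\lambda$, so $\lambda\in\F_p$.
\end{proof}

To see that $\omega$ is non-trivial we lift $G$ to a torsion-free nilpotent group and separate the terms of its spectral sequence by weight. This is a standard way of comparing the homology of a nilpotent group with that of its Lie algebra at large primes, compare Lambe and Priddy \cite{LP}.

\begin{proposition}\label{prop:nonzero}
There is a closed oriented smooth 5-manifold $M$ and a map $g:M\to BG$ such that $\int_Mg^*\omega\neq 0$.
\end{proposition}

\begin{proof}
1.~We lift $G$ to characteristic zero. Choose an integer $D$ that is not a square modulo $p$ and set $\mathcal O=\Z[\sqrt D]$, so that $\mathcal O/p\cong\F_{p^2}$ compatibly with conjugation. Let $L=\mathcal O^5$, and let $A$ be the group of $5\times5$-matrices $z$ over $\mathcal O$ with $\bar z^T=-z$. Formulas \eqref{eq:forms} define maps $\beta:L^2\to A$ and $\alpha:L^5\to\Z$. The multiplication in Definition \ref{def:G} defines a central extension
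$$0\to A\to\Gamma\to L\to 0,$$
and reduction modulo $p$ is a homomorphism $\Gamma\to G$.

The Hochschild-Serre spectral sequence of this extension with coefficients in $\Z_{(p)}$ has
$E^2_{r,s}=\Lambda^rL\otimes\Lambda^sA\otimes\Z_{(p)}$, with exterior powers taken over $\Z$. On the bottom row, $d^2$ is the cap product with the extension class, which is the commutator map $2\beta$. Thus
\begin{equation}\label{eq:d2}
d^2(x_1\wedge\dots\wedge x_5)=\sum_{i<j}\pm\, x_1\wedge\dots\hat x_i\dots\hat x_j\dots\wedge x_5\otimes 2\beta(x_i,x_j).
\end{equation}

2.~We construct a cycle for $d^2$. Let $J:L\to L$ be multiplication by $\sqrt D$, and extend scalars from $\Z$ to $R=\Z_{(p)}[\sqrt D]$. For the standard $\mathcal O$-basis $e_1,\dots,e_5$ of $L$ we set
$$
e_i^\pm=\tfrac12\big(e_i\pm Je_i/\sqrt D\big)\in L\otimes_\Z R,\qquad \xi=e_1^+\wedge\dots\wedge e_5^++e_1^-\wedge\dots\wedge e_5^-.
$$
The element $\xi$ is invariant under the conjugation of $R$ and hence lies in $E^2_{5,0}$. By \eqref{eq:forms} one has $\beta(Jx,Jy)=-D\beta(x,y)$. As $Je_i^\pm=\pm\sqrt D\,e_i^\pm$, this implies $\beta(e_i^+,e_j^+)=\beta(e_i^-,e_j^-)=0$, and \eqref{eq:d2} gives $d^2\xi=0$.

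The $R$-linear extension of the $i$th coordinate function $L\to\mathcal O\subset R$ sends $e_j^+$ to $\delta_{ij}$ and $e_j^-$ to $0$. For the conjugate coordinate function the roles of $e^+_j$ and $e^-_j$ are exchanged. Hence $\alpha(\xi)=2$.

3.~We show that $\xi$ survives. For $t\in\Z$ the map $(x,z)\mapsto(tx,t^2z)$ is an endomorphism of $\Gamma$, and it acts on $E^k_{r,s}$ by $t^{r+2s}$. By naturality, the differential $d^k:E^k_{5,0}\to E^k_{5-k,k-1}$ is annihilated by $t^5(1-t^{k-2})$. If $t$ is a primitive root modulo $p$, this number is a unit in $\Z_{(p)}$ for $k=3,4,5$. So these differentials vanish, and there are a class $y\in H_5(\Gamma;\Z)$ and an integer $m$ prime to $p$ such that $y$ maps to $m\xi\in H_5(L;\Z)$.

4.~In the bar complex, $x_1\wedge\dots\wedge x_5$ is represented by $\sum_\sigma\mathrm{sgn}(\sigma)[x_{\sigma(1)}|\dots|x_{\sigma(5)}]$. Hence $\nu^*c$ takes the value $5!\cdot 2m\neq0\in\F_p$ on the image of $y$ in $H_5(G;\Z)$. By Thom \cite{T}, every integral homology class of degree five is represented by a closed oriented manifold.
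\end{proof}

\section{Bundles of 3-manifolds over surfaces}\label{sec:vanish}

In this section $V$ is any finite-dimensional $\F_p$-vector space and $c$ the class of any alternating 5-form on $V$. We show that its pullback along a collinear homomorphism vanishes on the fundamental group of a 3-manifold bundle over a surface. We use the prime decomposition, the JSJ decomposition, geometrisation and Mostow-Prasad rigidity as presented in \cite{AFW}.

\subsection{Reduction to geometric pieces}

\begin{definition}
An \textbf{admissible triple} $(E,\pi,\psi)$ consists of a group $E$, a normal subgroup $\pi\subset E$ and a collinear homomorphism $\psi:E\to V$, such that $E/\pi$ is a surface group and $\pi$ is the fundamental group of a closed connected orientable 3-manifold $F$. It is called \textbf{reduced}, if $F$ is irreducible and $\rk\pi\geq 3$.
\end{definition}

\begin{lemma}\label{lem:reduce}
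If $\psi^*c=0$ for all reduced triples, then $\psi^*c=0$ for all admissible triples.
\end{lemma}

\begin{proof}
The prime decomposition expresses $\pi$ as the free product of a free group and of groups $P_1,\dots,P_k$, where each $P_i$ is non-trivial, freely indecomposable, not infinite cyclic and the fundamental group of a closed orientable irreducible 3-manifold. Let $S$ be the set of $\pi$-conjugates of the groups $P_i$. By the Kurosh subgroup theorem, $E$ acts on $S$ by conjugation. The stabiliser of $P_i$ in $\pi$ is $P_i$. As $S/\pi$ is finite, its stabiliser $E_i$ in $E$ is an extension of a finite index subgroup of $E/\pi$ by $P_i$.

A classifying space of $\pi$ is obtained from $\coprod BP_i$ by attaching cells of dimension $\leq 1$, so $H_j(\pi,S)=0$ for $j>1$. By Lemma \ref{lem:rel} we have $H_5(E,S)=0$, and $\bigoplus_iH_5(E_i)\to H_5(E)$ is surjective. It thus suffices to treat the triples $(E_i,P_i,\psi)$. Each of them is either reduced or covered by Lemma \ref{lem:small}.
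\end{proof}

We now fix a reduced triple. Then $\pi$ is infinite, because the Sylow $p$-subgroups of a finite 3-manifold group are cyclic. Moreover, $F$ is not a torus bundle over the circle, since otherwise collinearity would give $\rk\pi\leq2$.

For a vertex or edge $x$ of a tree with an $E$-action we write $E_x$ for its stabiliser and set $\pi_x=\pi\cap E_x$ and $Q_x=E_x/\pi_x$.

\begin{lemma}\label{lem:tree}
The group $E$ acts on a tree without inversions and with finitely many $\pi$-orbits of vertices and edges, such that $\pi_e\cong\Z^2$ for every edge $e$ and every vertex $v$ is of one of the following types:
\begin{compactitem}
\item \textbf{small:} $\rk\pi_v\leq 1$,
\item \textbf{Seifert:} $\rk\pi_v\geq 2$, and $\pi_v$ is the fundamental group of a compact orientable Seifert manifold with hyperbolic base orbifold,
\item \textbf{hyperbolic:} $\rk\pi_v\geq 2$, and $\pi_v$ is the fundamental group of a compact orientable manifold whose interior is hyperbolic of finite volume.
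\end{compactitem}
In the last two cases, the $\pi_v$-set of edges at $v$ is the set of boundary components of the universal cover of this manifold. All groups $Q_v$ and $Q_e$ are surface groups.
\end{lemma}

\begin{proof}
Consider the Bass-Serre tree of the JSJ decomposition of $F$. If there are no JSJ tori, it is a point, on which $E$ acts trivially. Otherwise $F$ is Haken. Every automorphism of $\pi$ is then induced by a homeomorphism \cite{W}, which preserves the JSJ tori up to isotopy and thus induces a compatible automorphism of the tree. As $F$ is not a torus bundle, no vertex group is contained in an edge group. Hence distinct vertices have distinct stabilisers, and this automorphism is unique. So the action of $\pi$ extends to $E$. We subdivide all edges to remove inversions. The new vertices have $\pi_v\cong\Z^2$ and are small.

By geometrisation, every JSJ piece is Seifert fibred or hyperbolic. It remains to consider Seifert pieces whose base is not hyperbolic. If such a piece has boundary, its fundamental group has an abelian subgroup of index $\leq 2$, and the vertex is small. If it is closed, it equals $F$ and has a Euclidean base. The class $h$ of a regular fibre is centralised by a subgroup of index $\leq 2$, so $\psi(h)=0$. Then $\psi|_\pi$ factors through a plane crystallographic group, contrary to $\rk\pi\geq 3$.

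Finally, each $Q_x$ has finite index in $E/\pi$, because there are finitely many $\pi$-orbits.
\end{proof}

\subsection{An adapted classifying map}

The action in Lemma \ref{lem:tree} presents $E$ as the fundamental group of a finite graph of groups. For a vertex $v$ of this graph let $Y_v$ be the mapping cylinder of $\coprod BE_e\to BE_v$, where $e$ runs over the edge ends at $v$, and set $\partial Y_v=\coprod BE_e$. Gluing the spaces $Y_v$ along the components of $\partial Y_v$ gives a classifying space $Y$ of $E$, see \cite{SW}.

\begin{lemma}\label{lem:map}
There is a map $f:Y\to BV$ that induces $\psi$ and has the following properties for each vertex $v$.
\begin{compactenum}
\item It restricts to $B\psi$ on $BE_v$ and satisfies $f(\partial Y_v)\subset T_3(V)$.
\item The composite $Y_v\to BV\to B(V/\psi(\pi_v))$ factors through the mapping cylinder of $\coprod BQ_e\to BQ_v$.
\item Let $N\subset\ker\psi$ be a normal subgroup of $E_v$ that fixes all edges at $v$. Suppose that $N\subset\pi$, or that $\rk E_e\leq 3$ for all edges $e$ at $v$. Then $f|_{Y_v}$ factors through the mapping cylinder of $\coprod B(E_e/N)\to B(E_v/N)$.
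\end{compactenum}
\end{lemma}

\begin{proof}
We first choose for each edge $e$ a homotopy $K_e$ from $B\psi:BE_e\to BV$ to a map into $T_3(V)$. If $\rk E_e\leq 3$, we take the constant homotopy. Otherwise we use \eqref{eq:split} with $U=\psi(\pi_e)$, which has dimension $\leq 1$ by collinearity. We keep the component of $B\psi$ in $BU$ fixed. The component in $B(V/U)$ factors through $BQ_e$, and we deform it into the 2-skeleton by a homotopy defined on $BQ_e$.

In both cases $K_e$ factors through $B(E_e/(\pi_e\cap\ker\psi))\times[0,1]$, and its projection to $B(V/\psi(\pi_e))$ factors through $BQ_e\times[0,1]$. In the first case it also factors through $B\psi(E_e)\times[0,1]$.

We define $f$ to be $B\psi$ on each $BE_v$. On the cylinder for an edge end it is the homotopy $(y,t)\mapsto B\psi(y)+\gamma(t)$, followed by $K_e$. Here $\gamma$ is a loop at $0\in BV$ that depends on the edge end. For any choice of these loops we obtain a map $Y\to BV$ whose induced homomorphism agrees with $\psi$ on all vertex groups. As $V$ is abelian, the two homomorphisms differ by a homomorphism from the fundamental group of the underlying graph to $V$. We choose the loops so that this difference vanishes. The three properties follow from those of $K_e$ and from $\psi(\pi_e)\subset\psi(\pi_v)$.
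\end{proof}

\subsection{Vanishing on the pieces and the counterexample}

By the first property in Lemma \ref{lem:map}, the relative class $\hat c$ can be pulled back to each pair $(Y_v,\partial Y_v)$.

\begin{proposition}\label{prop:pieces}
For every vertex $v$ one has $f^*\hat c=0$ in $H^5(Y_v,\partial Y_v)$.
\end{proposition}

\begin{proof}
1.~Let $v$ be small and $U=\psi(\pi_v)$. The mapping cylinder of $\coprod BQ_e\to BQ_v$, together with the subspace $\coprod BQ_e$, is homotopy equivalent to a CW pair of dimension $\leq 3$. The pair $(B(V/U),T_3(V/U))$ is 3-connected. By Lemma \ref{lem:map}, 1.~and 2., the component of $f|_{Y_v}$ in $B(V/U)$ is therefore homotopic relative to $\partial Y_v$ to a map into $T_3(V/U)$. By \eqref{eq:split}, the map $f|_{Y_v}$ is homotopic relative to $\partial Y_v$ to a map into $T_4(V)$, and the claim follows.

2.~For the other two types, let $S$ be the set of edges at $v$ in the tree. We will find a subgroup $N$ as in Lemma \ref{lem:map}, 3.~and a set $S'$ with an action of $\bar E=E_v/N$, such that
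\begin{equation}\label{eq:goal}
H_5(\bar E,S\amalg S')=0\qquad\text{and}\qquad \psi^*c=0\ \text{ on the stabiliser of each } s\in S'.
\end{equation}
This is sufficient. Indeed, $f^*\hat c$ is pulled back from a class in $H^5(\bar E,S)$ whose image in $H^5(\bar E)$ is $\psi^*c$. By Lemma \ref{lem:rel}, 1., the space $H_5(\bar E,S)$ is spanned by absolute classes from the stabilisers of the elements of $S'$, and $\psi^*c$ vanishes on these classes.

3.~Let $v$ be of Seifert type, $h\in\pi_v$ the class of a regular fibre and $N=\langle h\rangle$. The orbifold group $\Delta=\pi_v/N$ has no non-trivial normal cyclic subgroup, since the base is hyperbolic. So $N$ is the largest normal cyclic subgroup of $\pi_v$ and hence normal in $E_v$. It fixes all edges at $v$. As $h$ is centralised by a subgroup of index $\leq 2$ in $\pi_v$ and $\rk\pi_v\geq2$, we have $N\subset\pi\cap\ker\psi$.

The group $\Delta$ acts properly on the universal cover $X$ of the base orbifold, a contractible surface whose boundary lines correspond to the elements of $S$. Since the piece is orientable, this action is free outside a discrete set $S'$ of points with finite cyclic stabilisers. The points of $S'$ correspond bijectively to the non-trivial maximal finite subgroups of $\Delta$, so $\bar E$ acts on $S'$ by conjugation. Lemma \ref{lem:rel}, 3.~gives $H_j(\Delta,S\amalg S')=0$ for $j>2$. As $\bar E/\Delta=Q_v$, Lemma \ref{lem:rel}, 2.~gives the first condition in \eqref{eq:goal}. The stabiliser of $s\in S'$ in $\bar E$ is an extension of a finite index subgroup of $Q_v$ by a finite cyclic group, so the second condition follows from Lemma \ref{lem:small}.

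4.~Let $v$ be of hyperbolic type and $N$ the centraliser of $\pi_v$ in $E_v$. Then $N\subset\ker\psi$, because $\rk\pi_v\geq 2$. By Mostow-Prasad rigidity, $\bar E\subset\Aut(\pi_v)$ is a discrete group of isometries of $\mathbb H^3$ that contains $\pi_v$ with finite index. The edges at $v$ are determined by their stabilisers in $\pi_v$, which are the maximal parabolic subgroups. Hence $N$ fixes all edges at $v$, and $S$ is the $\bar E$-set of parabolic fixed points. Each group $E_e/N$ acts on a horosphere as a plane crystallographic group. This shows that $\rk E_e\leq 2$, so Lemma \ref{lem:map}, 3.~applies.

Choose an $\bar E$-invariant family of disjoint closed horoballs centred at the points of $S$, and let $X$ be the complement of their interiors. Let $S'$ be the locally finite set of axes of rotations of order $p$ in $\bar E$. As $p\geq 7$, a finite subgroup of $SO(3)$ contains at most one subgroup of order $p$, so these axes are pairwise disjoint. They do not meet the horoballs. Indeed, a rotation whose axis meets one of the horoballs preserves it, and plane crystallographic groups have no elements of order $p$.

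Thus Lemma \ref{lem:rel}, 3.~applies to $X$ and the union of $\partial X$ with the axes, and it gives the first condition in \eqref{eq:goal}. The stabiliser of an axis has a subgroup of index dividing $4$ that is discrete in $\R\times SO(2)$ and hence generated by two elements. So it has rank $\leq2$, and the second condition follows from Lemma \ref{lem:small}.
\end{proof}

\begin{proposition}\label{prop:vanish}
For every admissible triple $(E,\pi,\psi)$ one has $\psi^*c=0$ in $H^5(E)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:reduce} we can assume that the triple is reduced. Let $Y_0\subset Y$ be the union of the subspaces $\partial Y_v$. Then $\psi^*c$ is the image of $f^*\hat c\in H^5(Y,Y_0)$. By excision, $H^5(Y,Y_0)\cong\bigoplus_vH^5(Y_v,\partial Y_v)$, and all components of $f^*\hat c$ vanish by Proposition \ref{prop:pieces}.
\end{proof}

Combining this with the results of Section \ref{sec:group} disproves the conjecture for $d=4$.

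\begin{theorem}\label{th:counter}
Let $p\geq 7$ be a prime, and let $G$ and $\omega\in H^5(BG;\R/\Z)$ be as in Definition \ref{def:G}.
\begin{compactenum}
\item The anomaly $\Omega_5^{SO}(BG)\to\R/\Z$, $[M,g]\mapsto\int_Mg^*\omega$ has order $p$.
\item If a closed oriented 5-manifold $W$ is a fibre bundle over a closed surface with closed 3-manifolds as fibres, then $\int_Wg^*\omega=0$ for all maps $g:W\to BG$.
\end{compactenum}
\end{theorem}

\begin{proof}
The first claim is Proposition \ref{prop:nonzero}. For the second, we can assume that $W$ is connected. Replacing the base $\Sigma$ by the covering space whose points are the components of the fibres, we can assume that the fibre $F$ is connected. If $\Sigma$ is not orientable, we pull the bundle back to its orientation cover. This multiplies the integral by $2$, which is invertible modulo $p$. If $\Sigma$ is a sphere, we pull back along a degree one map from a torus, which does not change the integral.

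Now $\Sigma$ is orientable and aspherical, $F$ is orientable, and we have an exact sequence
$$1\to\pi_1(F)\to\pi_1(W)\to\pi_1(\Sigma)\to1.$$
By Lemma \ref{lem:collinear}, the triple $(\pi_1(W),\pi_1(F),\nu\circ\pi_1(g))$ is admissible. As $g$ factors through $B\pi_1(W)$ up to homotopy, Proposition \ref{prop:vanish} gives $g^*\nu^*c=0$.
\end{proof}

\section{Bundles with fibres of even dimension}\label{sec:even}

We now prove the conjecture for odd $d$. In this section manifolds and bundles are smooth, and homology has integer coefficients. We fix a closed connected oriented manifold $M$ of even dimension $n\geq 4$. Our aim is to construct a closed oriented manifold $W$ that fibres over a closed connected oriented surface and a map $\phi:W\to M$, such that
\begin{equation}\label{eq:bord}
[W,\phi]-[M,\id]\ \in\ \Omega_n^{SO}(\mathrm{pt})\subset\Omega_n^{SO}(M).
\end{equation}

\subsection{Surface fibres}

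Since $\Omega_4^{SO}(M)\cong\Omega_4^{SO}(\mathrm{pt})\oplus H_4(M)$, for $n=4$ condition \eqref{eq:bord} states that $\phi$ has degree one. We use two known results.
\begin{compactitem}
\item There is a decomposition $M=M_0\cup(S^1\times D^3)$ and an achiral Lefschetz fibration $M_0\to S^2$, whose regular fibre $F$ is connected with one boundary circle and whose restriction to $\partial M_0=S^1\times S^2$ is the projection. This is the construction in the proof of the main theorem of \cite{EF}.
\item The mapping class group, relative to the boundary, of a compact connected oriented surface of genus $\geq 3$ is perfect, see \cite{K}.
\end{compactitem}

\begin{proposition}\label{prop:four}
Every closed connected oriented 4-manifold $M$ receives a degree one map from an oriented surface bundle over a closed connected oriented surface.
\end{proposition}

\begin{proof}
1.~We close up the fibres. Let $r:M\to M$ be a smooth map that is homotopic to the identity and projects $S^1\times D^3$ to its core. Identify $F$ with a regular fibre. Let $F'$ be the connected sum of $F$ with a surface of genus three, and $\rho:F'\to F$ a map that collapses this summand. It is the identity near the boundary and constant on a subsurface $T$ of genus three with one boundary circle. Then
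$$M_1=M_0\cup_{S^1\times S^2}(F'\times S^2)$$
is a closed oriented manifold with an achiral Lefschetz fibration over $S^2$, whose fibre is $\hat F=F\cup F'$. We define $\phi_1:M_1\to M$ by $r$ on $M_0$ and by $(x,s)\mapsto r(\rho(x))$ on $F'\times S^2$. The two definitions agree on $S^1\times S^2$. As $\phi_1(F'\times S^2)$ and $r(S^1\times D^3)$ have dimension $\leq2$, we have $\deg\phi_1=\deg r=1$.

2.~We make the map constant near the critical points. We can assume that each singular fibre contains only one critical point. Choose disjoint small discs around the critical values, and let $D$ be one of them. In a fibre over $\partial D$, join the vanishing cycle $a$ to $\partial T$ by an embedded arc whose interior avoids $a\cup T$. Let $A$ be a regular neighbourhood of the union of $a$, the arc and $T$. This is a connected surface of genus three.

The preimage of $D$ in $M_1$ is the union of the trivial bundle $(\hat F\setminus\mathring A)\times D$ and of an achiral Lefschetz fibration $A_D\to D$ with fibre $A$. Up to homotopy, $A_D$ is obtained from $A$ by attaching a disc along $a$. Hence the inclusion $T\to A_D$ is a homotopy equivalence. Since $\phi_1$ is constant on $T$, its restriction to $A_D$ is null-homotopic. The manifolds $A_D$ for different discs are disjoint, so after a homotopy $\phi_1$ is constant on each of them.

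3.~We remove the singular fibres. The monodromy of $A_D$ around $\partial D$ is a product of commutators in the mapping class group of $A$. The restriction of $A_D$ to $\partial D$ therefore extends to a bundle $A_C\to C$ with fibre $A$ that is trivialised near $\partial A$, where $C$ is a compact connected oriented surface with $\partial C=\partial D$. For each disc we replace its preimage in $M_1$ by
$$\big((\hat F\setminus\mathring A)\times C\big)\cup A_C.$$
This gives an oriented bundle $W$ with fibre $\hat F$ over a closed oriented surface.

Choose a map $q:C\to D$ that is the identity on the boundary. We define $\phi:W\to M$ by $\phi_1$ on the unchanged part, by $\phi_1\circ(\id\times q)$ on $(\hat F\setminus\mathring A)\times C$ and by the constant $\phi_1(A_D)$ on $A_C$. As $q$ has degree one, we have $\deg\phi=\deg\phi_1=1$.
\end{proof}

\subsection{Fibres of higher dimension}

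Let $n=2m+2$ with $2m\geq 4$. We consider the tangential structure $\theta:BSO(2m)\times M\to BO(2m)$, which consists of an orientation and a map to $M$. Its Madsen-Tillmann spectrum is $MT\theta=MTSO(2m)\wedge M_+$, and stabilisation defines a map
$$u:MT\theta\to\Sigma^{-2m}MSO\wedge M_+.$$
To determine its image on $\pi_2$ we need the following result of Massey \cite{M}, for which we include a short proof.

\begin{lemma}\label{lem:massey}
The integral Stiefel-Whitney class $W_{n-1}(M)$ vanishes.
\end{lemma}

\begin{proof}
This class is the Bockstein of $w_{n-2}(M)$. As the linking form is non-degenerate, it suffices to show that $\langle x\,w_{n-2}(M),[M]\rangle=0$ modulo $2$ for each torsion class $x\in H^2(M)$. Let $Y_j$ be the zero set of a generic section of the sum of $j$ copies of the complex line bundle with Chern class $x$. Modulo $2$, we have
$$\sum_{j\geq1}\chi(Y_j)=\sum_{j\geq1}\big\langle x^j(1+x)^{-j}w(M),[M]\big\rangle=\langle x\,w_{n-2}(M),[M]\rangle.$$
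Each $Y_j$ is closed, oriented and of even dimension, so $\chi(Y_j)$ has the parity of its signature. The signature vanishes by the signature theorem, because $x$ is torsion.
\end{proof}

\begin{lemma}\label{lem:lift}
The class $[M,\id]-[M,\mathrm{const}]$ lies in the image of $u_*:\pi_2(MT\theta)\to\Omega_n^{SO}(M)$.
\end{lemma}

\begin{proof}
Choose a basepoint $*\in M$, so that this class lies in $\pi_n(MSO\wedge M)$. Let $C$ be the cofibre of $\Sigma^{2m}MTSO(2m)\to MSO$. We have to show that the class maps to zero in $\pi_n(C\wedge M)$. By the Thom isomorphism, $C$ has the homology of the pair $(BSO,BSO(2m))$. It is thus $2m$-connected, and $C\wedge M$ is $(n-1)$-connected. The Hurewicz theorem gives
$$\pi_n(C\wedge M)\cong H_n\big((BSO,BSO(2m))\times(M,*)\big).$$
Under this isomorphism our class becomes $(\tau,\id)_*[M]$, where $\tau:M\to BSO$ classifies the stable tangent bundle.

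The complement of an open disc in $M$ is homotopy equivalent to a complex of dimension $n-1=2m+1$. The only obstruction to deforming $\tau$ into $BSO(2m)$ on this complement is $W_{2m+1}(M)$, which vanishes by Lemma \ref{lem:massey}. The identity of $M$ is homotopic to a map that sends the disc to $*$. Hence $(\tau,\id)$ is homotopic to a map into $(BSO(2m)\times M)\cup(BSO\times *)$, and the claim follows.
\end{proof}

By surgery below the middle dimension \cite{Kr} there is a closed connected oriented $2m$-manifold $F$ with a map to $M$, such that the associated map $F\to BSO(2m)\times M$ is $m$-connected. Let $\mathcal M_g$ be the classifying space for bundles of $\theta$-manifolds with fibre $F\#g(S^m\times S^m)$ and a trivialised disc subbundle, on which the $\theta$-structure is standard. The theorem of Galatius and Randal-Williams \cite[Theorem 1.5]{GRW} states in this situation that the Pontryagin-Thom map
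\begin{equation}\label{eq:grw}
\operatorname*{hocolim}_{g\to\infty}\mathcal M_g\to\Omega^\infty MT\theta
\end{equation}
induces an isomorphism onto the integral homology of the path component that contains its image.

\begin{proposition}\label{prop:high}
For even $n\geq6$ there is an oriented bundle $W$ over a closed connected oriented surface and a map $\phi:W\to M$ that satisfy \eqref{eq:bord}.
\end{proposition}

\begin{proof}
A map from a closed oriented surface $\Sigma$ to $\Omega^\infty MT\theta$ defines, by composition with $u$, a class in $(MSO\wedge M_+)^{-2m}(\Sigma)$. We evaluate it on the bordism fundamental class of $\Sigma$. As $\Omega_2^{SO}(-)=H_2(-)$, this defines a homomorphism
$$\lambda:H_2(\Omega^\infty MT\theta)\to\Omega_n^{SO}(M).$$
By the Pontryagin-Thom construction, $\lambda$ sends the class of a bundle over $\Sigma$ to the bordism class of its total space. It sends the Hurewicz image of $y\in\pi_2(MT\theta)$ to $u_*y$. This holds in every path component, since a translation changes the value by a product with $[S^2]=0$.

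Choose $y$ as in Lemma \ref{lem:lift}. By \eqref{eq:grw}, its Hurewicz image in the relevant component comes from $H_2(\mathcal M_g)$ for some $g$. It is thus represented by a bundle $W$ over a closed connected oriented surface with a map $\phi:W\to M$, and $[W,\phi]=u_*y=[M,\id]-[M,\mathrm{const}]$.
\end{proof}

\begin{theorem}\label{th:odd}
Let $d\geq 3$ be odd and $X$ a path-connected space. Every non-zero homomorphism $\omega:\Omega_{d+1}^{SO}(X)\to\R/\Z$ that vanishes on $\Omega_{d+1}^{SO}(\mathrm{pt})$ is non-zero on a bundle of closed $(d-1)$-manifolds over a closed connected oriented surface. In particular, the conjecture of Ando and Thorngren holds for odd $d$.
\end{theorem}

\begin{proof}
Choose $g:M\to X$ with $\omega[M,g]\neq0$. By taking connected sums we can assume that $M$ is connected. Let $\phi:W\to M$ be given by Proposition \ref{prop:four} or \ref{prop:high}. Then \eqref{eq:bord} implies $\omega[W,g\circ\phi]=\omega[M,g]\neq0$. The last claim follows, because internal anomalies vanish on manifolds with a constant map to $X$.
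\end{proof}

\section{Examples}\label{sec:ex}

We conclude with three illustrations of Theorem \ref{th:counter}. The notation is that of Section \ref{sec:group}.

\begin{example}\textbf{(The abelian quotient)}\\
The anomaly of the group $V$ defined by $c$ is detectable. On the product $T^3\times T^2$ with holonomies $e_1,\dots,e_5$ the class $c$ takes the value $\pm2\cdot5!\neq0$. This background field does not lift to $G$, because $\nu$ is collinear. By Theorem \ref{th:counter}, the central extension $G\to V$ eliminates every detecting bundle, while the anomaly itself survives.
\end{example}

\begin{example}\textbf{(Fermionic theories)}\\
The map $\Omega_5^{Spin}(BG)\to\Omega_5^{SO}(BG)$ becomes an isomorphism after inverting $2$. As $\omega$ has odd order, it is non-zero on a closed spin manifold. It still vanishes on all spin manifolds that fibre over a surface. Hence the analogue of the conjecture for spin bordism also fails for $d=4$.
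\end{example}

\begin{example}\textbf{(Degrees of maps)}\\
Let $M$ be a connected 5-manifold as in Proposition \ref{prop:nonzero}. For each closed oriented 5-manifold $W$ that fibres over a surface and each map $\phi:W\to M$ we have
$$0=\int_W\phi^*g^*\omega=\deg\phi\cdot\int_Mg^*\omega.$$
So $\deg\phi$ is divisible by $p$. This shows that Propositions \ref{prop:four} and \ref{prop:high} have no counterpart in dimension five.
\end{example}

\begin{thebibliography}{EKKOS}
\setlength{\itemsep}{-2pt}

\bibitem[AT]{AT} T.~Ando, R.~Thorngren, \emph{Anomalies of TQFTs coupled to parameter spaces and constraints on ground-state degeneracies}, arXiv:2610.42007.

\bibitem[AFW]{AFW} M.~Aschenbrenner, S.~Friedl, H.~Wilton, \emph{3-manifold groups}, EMS Series of Lectures in Mathematics, 2015.

\bibitem[BE]{BE} R.~Bieri, B.~Eckmann, \emph{Relative homology and Poincar\'e duality for group pairs}, J.~Pure Appl.~Algebra 13 (1978).

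\bibitem[B]{B} F.~A.~Bogomolov, \emph{The Brauer group of quotient spaces by linear group actions}, Math.~USSR Izv.~30 (1988).

\bibitem[Br]{Br} K.~S.~Brown, \emph{Cohomology of groups}, Graduate Texts in Mathematics 87, Springer, 1982.

\bibitem[CF]{CF} P.~E.~Conner, E.~E.~Floyd, \emph{Fibring within a cobordism class}, Michigan Math.~J.~12 (1965).

\bibitem[DW]{DW} R.~Dijkgraaf, E.~Witten, \emph{Topological gauge theories and group cohomology}, Comm.~Math.~Phys.~129 (1990).

\bibitem[EKKOS]{EKKOS} H.~Endo, M.~Korkmaz, D.~Kotschick, B.~Ozbagci, A.~Stipsicz, \emph{Commutators, Lefschetz fibrations and the signatures of surface bundles}, Topology 41 (2002).

\bibitem[EF]{EF} J.~B.~Etnyre, T.~Fuller, \emph{Realizing 4-manifolds as achiral Lefschetz fibrations}, Int.~Math.~Res.~Not.~(2006).

\bibitem[GRW]{GRW} S.~Galatius, O.~Randal-Williams, \emph{Homological stability for moduli spaces of high dimensional manifolds.~II}, Ann.~of Math.~186 (2017).

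\bibitem[KW]{KW} L.~Kong, X.-G.~Wen, \emph{Relation between chiral central charge and ground-state degeneracy in (2+1)-dimensional topological orders}, Phys.~Rev.~Research 2 (2020).

\bibitem[K]{K} M.~Korkmaz, \emph{Low-dimensional homology groups of mapping class groups: a survey}, Turkish J.~Math.~26 (2002).

\bibitem[KL]{KL} D.~Kotschick, C.~L\"oh, \emph{Fundamental classes not representable by products}, J.~London Math.~Soc.~79 (2009), arXiv:0806.4540.

\bibitem[KR]{KR} M.~Krannich, J.~Reinhold, \emph{Characteristic numbers of manifold bundles over surfaces with highly connected fibers}, J.~London Math.~Soc.~102 (2020), arXiv:1807.11539.

\bibitem[Kr]{Kr} M.~Kreck, \emph{Surgery and duality}, Ann.~of Math.~149 (1999).

\bibitem[LP]{LP} L.~A.~Lambe, S.~B.~Priddy, \emph{Cohomology of nilmanifolds and torsion-free, nilpotent groups}, Trans.~Amer.~Math.~Soc.~273 (1982).

\bibitem[M]{M} W.~S.~Massey, \emph{On the Stiefel-Whitney classes of a manifold.~II}, Proc.~Amer.~Math.~Soc.~13 (1962).

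\bibitem[N]{N} W.~D.~Neumann, \emph{Fibering over the circle within a cobordism class}, Math.~Ann.~192 (1971).

\bibitem[P]{P} E.~Peyre, \emph{Unramified cohomology and rationality problems}, Math.~Ann.~296 (1993).

\bibitem[S]{S} D.~J.~Saltman, \emph{Noether's problem over an algebraically closed field}, Invent.~Math.~77 (1984).

\bibitem[SW]{SW} P.~Scott, C.~T.~C.~Wall, \emph{Topological methods in group theory}, in: Homological group theory, London Math.~Soc.~Lecture Note Ser.~36, 1979.

\bibitem[T]{T} R.~Thom, \emph{Quelques propri\'et\'es globales des vari\'et\'es diff\'erentiables}, Comment.~Math.~Helv.~28 (1954).

\bibitem[W]{W} F.~Waldhausen, \emph{On irreducible 3-manifolds which are sufficiently large}, Ann.~of Math.~87 (1968).

\end{thebibliography}

\end{document}
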